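# An elementary proof of the Alarcón–Nadirashvili limit set theorem, in sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a complete minimal disk that is properly immersed in a $C^2$ domain $G\subset\mathbb R^3$ and is continuous up to the boundary. Alarcón and Nadirashvili used Bourgain's theorem on radial variation to show that its limit set contains no concave point of $\partial G$. We prove more, by integration by parts: the limit set lies in the closure of the set where $\partial G$ has positive mean curvature. This is sharp, and it answers a question of Alarcón, Drinovec Drnovšek, Forstnerič and López. We also show that the second fundamental form of $\partial G$ need not be positive semidefinite on the limit set.

## 1. Introduction

Let $\mathbb D\subset\mathbb C$ be the open unit disk and $G\subset\mathbb R^3$ a domain. An *admissible disk* in $G$ is a continuous map $X:\overline{\mathbb D}\to\mathbb R^3$ that restricts to a complete, proper, conformal minimal immersion $\mathbb D\to G$. These are the "proper compact complete minimal immersions" of [AN]. The *limit set* of $X$ is $X(\partial\mathbb D)$.

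When $\partial G$ is $C^2$, let $\kappa_1,\kappa_2$ be its principal curvatures for the inward normal, and put $H=\kappa_1+\kappa_2$. Thus $H>0$ for a ball. Following [AN], a point of $\partial G$ is *concave* if $\kappa_1,\kappa_2\le0$ on a neighbourhood of it.

### Known results

Alarcón and Nadirashvili showed that the limit set of an admissible disk contains no concave point [AN, Theorem 4]. They also showed that neither a polyhedron nor its exterior has an admissible disk [AN, Theorem 2], extending Nadirashvili's result for the cube [N].

Both proofs rest on Bourgain's deep theorem that a bounded harmonic function has finite variation along many radii [B]. The first also needs two lemmas, on tangent planes and on boundary gradient estimates. I know of no earlier proof that avoids Bourgain's theorem.

Less was known about mean curvature. The *whole* limit set cannot lie in a part of $\partial G$ that has $H\le0$ and is a graph over a bounded convex domain [MM, Proposition 2]. Admissible disks exist if $H>0$ somewhere [ADFL, Corollary 1.10]. Whether $H\ge0$ at every point of the limit set is posed as an open question in [ADFL, Problem 1.12], and I know of no earlier answer.

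### The statement of the main theorem of [AN]

Theorem 1 of [AN] says that the limit set lies in $\partial G$ and that the second fundamental form of $\partial G$ is "nonnegatively defined" there. It is obtained as an immediate consequence of the absence of concave points. That deduction gives that the form is *not negative definite*, and this is how the result is quoted in [ADFL, Remark 1.11].

If the phrase is read as *positive semidefinite*, **the statement is false**. Section 5 gives a counterexample. The correct inequality is for the trace of the form.

### Results

**Theorem.** *Let $G\subset\mathbb R^3$ be a domain with $C^2$ boundary, and let $X$ be an admissible disk in $G$. Then $X(\partial\mathbb D)\subset\partial G$, and for every $p\in X(\partial\mathbb D)$:*

*(a) $H(p)\ge0$. In particular, the second fundamental form at $p$ is not negative definite.*

*(b) Every neighbourhood of $p$ in $\partial G$ contains a point where $H>0$. In particular, $p$ is not concave.*

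Part (a) strengthens the valid reading of [AN, Theorem 1] and solves [ADFL, Problem 1.12]. Part (b) strengthens [AN, Theorem 4] and is sharp for every $G$ (Section 5). The theorem on polyhedra follows as well.

Although (b) implies (a), we prove (a) first because its proof is so short. If $H(p)<0$, one integration by parts shows that the disk has finite area near a boundary arc, and this contradicts completeness. For (b), a second integration by parts replaces Bourgain's theorem. Neither proof uses any result from the papers cited.

## 2. Notation and a lemma

On $\mathbb D$, the symbols $\nabla$, $\Delta$, $dA$ refer to the metric induced by $X=(X_1,X_2,X_3)$, and $N$ is a unit normal of $X$. Derivatives in $\mathbb R^3$ are written $D$ and $D^2$. Since $X$ is minimal, every $C^2$ function $\rho$ satisfies

$$
|\nabla(\rho\circ X)|^2=|D\rho|^2-\langle D\rho,N\rangle^2,
\qquad
\Delta(\rho\circ X)=\operatorname{tr}D^2\rho-D^2\rho(N,N).
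\tag{1}
$$

Since $X$ is conformal, the measures $|\nabla v|^2\,dA$ and $\Delta v\,dA$ may be computed in the Euclidean metric of $\mathbb D$, for any function $v$. Put

$$
U_t=\{z\in\mathbb D:|z-1|<t\},\qquad I_t=\{z\in\partial\mathbb D:|z-1|<t\}.
$$

The following is a standard kind of cutoff estimate.

**Lemma 1.** *Let $w\in C^2(U_{2t})$ be positive, bounded and subharmonic, with limit $0$ at every point of $I_{2t}$. Then $\int_{U_t}\Delta w\,dA<\infty$.*

*Proof.* Work in the Euclidean metric. Fix a smooth $\eta\ge0$ with compact support in $\{z\in\mathbb C:|z-1|<2t\}$ and with $\eta=1$ on $U_t$. Given $\varepsilon>0$, take a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,\varepsilon]$ and $\theta'=1$ on $[2\varepsilon,\infty)$. Then

$$
0\le\theta(w)\le w,\qquad \Delta\,\theta(w)\ge\theta'(w)\,\Delta w\ge0 .
$$

The set $\operatorname{supp}\eta\cap\{w\ge\varepsilon\}$ is a compact subset of $U_{2t}$, so Green's identity has no boundary terms:

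$$
\int_{U_t\cap\{w>2\varepsilon\}}\Delta w
\;\le\;\int_{U_{2t}}\eta\,\Delta\theta(w)
\;=\;\int_{U_{2t}}\theta(w)\,\Delta\eta
\;\le\;\sup w\int_{\mathbb C}|\Delta\eta| .
$$

Let $\varepsilon\to0$. ∎

## 3. Proof of part (a)

Properness and continuity give $X(\partial\mathbb D)\subset\overline G\setminus G=\partial G$. After a rotation of $\mathbb D$ and a rigid motion of $\mathbb R^3$, we may assume that $p=X(1)=0$ and that, near $0$,

$$
G=\{\rho>0\},\qquad \rho=x_3-f(x_1,x_2).
\tag{2}
$$

Here $f$ is $C^2$, with $f(0)=0$, $Df(0)=0$ and $D^2f(0)=\operatorname{diag}(\kappa_1,\kappa_2)$. By continuity, $X(U_{2t})$ is as close to $0$ as we wish when $t$ is small. The function $u=\rho\circ X$ is then positive and bounded on $U_{2t}$, and it vanishes on $I_{2t}$.

Suppose that $\kappa_1+\kappa_2<0$ at $p$. Choose $a$ with $2a>\max|\kappa_i|$. The Hessian of $\rho+a\rho^2$ at $0$ is

$$
\operatorname{diag}(-\kappa_1,-\kappa_2,2a),
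$$

and any two of its eigenvalues have positive sum. By (1) and continuity, $w=u+au^2$ satisfies $\Delta w\ge c>0$ on $U_{2t}$ for small $t$. Lemma 1 now shows that **$U_t$ has finite area**.

Write the induced metric as $\lambda^2|dz|^2$, with $z=x+iy$. We have shown that $\int_{U_t}\lambda^2\,dx\,dy<\infty$, so also $\int_{U_t}\lambda\,dx\,dy<\infty$. By Fubini's theorem, almost every horizontal slice of $U_t$ has finite length in the induced metric. The slices with small $|y|$ end on $\partial\mathbb D$. This contradicts completeness. ∎

The modification $\rho+a\rho^2$ of a defining function is classical. See [HL] for such functions, and [ADFL, Remark 1.11] for their use as barriers.

## 4. Proof of part (b)

The next lemma shows that finite energy of a single coordinate already prevents completeness. The idea of controlling the metric by two coordinates comes from [N, MMN, AN]. The use of the distance function in a test function is in the spirit of [Y].

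**Lemma 2.** *Let $X:\overline{\mathbb D}\to\mathbb R^3$ be continuous, a conformal minimal immersion on $\mathbb D$, and satisfy $X(1)=0$. Let $\rho$ be $C^2$ near $0$ with $D\rho(0)=e_3$. If $u=\rho\circ X$ satisfies $\int_{U_t}|\nabla u|^2\,dA<\infty$ for some $t>0$, then $X$ is not complete.*

*Proof.* Shrink $t$ so that $t<1$ and $|D\rho-e_3|\le\frac12$ on $X(U_t)$. Then $|\nabla u-\nabla X_3|\le\frac12$. By (1), $|\nabla X_1|^2+|\nabla X_3|^2=2-N_1^2-N_3^2\ge1$. Hence

$$
|\nabla X_1|+|\nabla u|\ge\tfrac12\quad\text{on }U_t .
\tag{3}
$$

Consider the bounded harmonic function

$$
\psi=1+X_1-K(1-\operatorname{Re}z).
$$

On $\mathbb D\setminus U_t$ we have $1-\operatorname{Re}z\ge t^2/2$, so we can fix $K>0$ with $\psi<0$ there. Since $\psi(1)=1$, the function $\psi$ is nonconstant, and $\Omega=\{z\in\mathbb D:\psi>0\}$ is a nonempty open subset of $U_t$.

Put $g=|\nabla u|+K|\nabla\operatorname{Re}z|$. Then $\int_{U_t}g^2\,dA<\infty$, because $\int_{\mathbb D}|\nabla\operatorname{Re}z|^2\,dA=\pi$. By (3), $|\nabla\psi|+g\ge\frac12$, so

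$$
1\le8|\nabla\psi|^2+8g^2\quad\text{on }U_t .
\tag{4}
$$

Suppose that $X$ is complete, and let $r$ be the intrinsic distance from $z=0$. For $\varepsilon>0$ put

$$
\Omega_\varepsilon=\{\psi>\varepsilon r\}\subset\Omega,\qquad
E_\varepsilon=\int_{\Omega_\varepsilon}|\nabla\psi|^2\,dA .
$$

Since $\psi$ is bounded and closed intrinsic balls are compact, $\Omega_\varepsilon$ is relatively compact in $\mathbb D$. Thus $E_\varepsilon<\infty$, and $(\psi-\varepsilon r)_+$ is a Lipschitz function with compact support. Test the equation $\Delta\psi=0$ against this function. As $|\nabla r|\le1$ almost everywhere,

$$
E_\varepsilon=\varepsilon\int_{\Omega_\varepsilon}\langle\nabla\psi,\nabla r\rangle\,dA
\le\varepsilon\sqrt{E_\varepsilon\operatorname{Area}(\Omega_\varepsilon)} .
$$

Together with (4), this gives

$$
E_\varepsilon\le\varepsilon^2\operatorname{Area}(\Omega_\varepsilon)
\le8\varepsilon^2E_\varepsilon+8\varepsilon^2\int_{U_t}g^2\,dA .
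$$

So $E_\varepsilon\to0$ as $\varepsilon\downarrow0$. But the sets $\Omega_\varepsilon$ increase to $\Omega$. Hence $\nabla\psi=0$ on $\Omega$, which is impossible for a nonconstant harmonic function. ∎

**Proof of (b).** Keep the normalization (2), with $u=\rho\circ X$, and suppose that $H\le0$ near $p$. It suffices to find, for small $t$, a positive bounded $C^2$ function $w$ on $U_{2t}$ that tends to $0$ on $I_{2t}$ and satisfies

$$
\Delta w\ge|\nabla u|^2 .
\tag{5}
$$

Indeed, Lemma 1 then gives $\int_{U_t}|\nabla u|^2\,dA<\infty$, and Lemma 2 contradicts completeness.

*The concave case.* If $p$ is concave, then $D^2\rho\ge0$ near $0$. So $\Delta u\ge0$ by (1), and $w=u^2$ satisfies (5). **This completes the proof of [AN, Theorem 4].**

*The general case.* After a dilation of $\mathbb R^3$, and for small $t$, we may assume that $\|D^2\rho\|\le\frac13$ on $X(U_{2t})$ in the operator norm, and that $|X|\le\frac15$ on $U_{2t}$.

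Put $\nu=D\rho/|D\rho|$. The formula for the mean curvature of a graph gives, near $0$,

$$
\operatorname{tr}D^2\rho-D^2\rho(\nu,\nu)=|D\rho|\operatorname{div}\nu=-|D\rho|\,H\ge0,
\tag{6}
$$

where $H$ is evaluated at $(x_1,x_2,f(x_1,x_2))$. At a given point of $U_{2t}$, choose the sign of $N$ so that $\langle\nu,N\rangle\ge0$. Since $|D\rho|\ge1$, formula (1) gives

$$
|\nu-N|^2=2\bigl(1-\langle\nu,N\rangle\bigr)\le2\bigl(1-\langle\nu,N\rangle^2\bigr)\le2|\nabla u|^2 .
$$

Therefore, by (1) and (6),

$$
\Delta u\ge D^2\rho(\nu,\nu)-D^2\rho(N,N)=D^2\rho(\nu-N,\nu+N)\ge-|\nabla u| .
$$

Now take $w=qu^2$, where $q=1+|X|^2$. We have $\Delta q=4$, $|\nabla q|\le2|X|$ and $2q+8|X|\le4$. Hence

$$
\begin{aligned}
\Delta w&=2q|\nabla u|^2+2qu\,\Delta u+4u\langle\nabla q,\nabla u\rangle+4u^2\\
&\ge2|\nabla u|^2-4u|\nabla u|+4u^2\\
&=|\nabla u|^2+\bigl(|\nabla u|-2u\bigr)^2 .
\end{aligned}
$$

This proves (5). ∎

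**Corollary 3** ([AN, Theorem 2]). *There is no admissible disk in a polyhedron $P$, nor in $\mathbb R^3\setminus\overline P$.*

*Proof.* The limit set would lie in $\partial P$, hence in finitely many planes. Their preimages form a finite closed cover of $\partial\mathbb D$, so one of them contains an arc. We may assume that $X(1)=0$ and that $X_3=0$ on some $I_{2t}$. By Schwarz reflection, $X_3$ extends harmonically to a neighbourhood of $1$, so it has finite energy near $1$. Lemma 2 with $\rho=x_3$ gives a contradiction. ∎

## 5. Sharpness, and failure of semidefiniteness

This section is not needed for the proofs above. It uses the following published existence theorem, stated here for disks.

> **[ADFL, Theorem 1.9].** Let $G\subset\mathbb R^3$ be a bounded $C^2$ domain with $H>0$ on $\partial G$. There is a constant $C$, depending only on $G$, with the following property. For every conformal minimal immersion $X_0:\overline{\mathbb D}\to G$ there is an admissible disk $X$ in $G$ such that
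> $$\sup_{\overline{\mathbb D}}|X-X_0|\le C\sqrt{\max_{\partial\mathbb D}\operatorname{dist}(X_0,\partial G)} .$$

Let $G$ be such a domain and let $p\in\partial G$. Take for $X_0$ a small flat disk in $G$ within distance $\delta$ of $p$. Then $X$ lies within distance $\delta+C\sqrt\delta$ of $p$. Consequently:

$$
\text{every neighbourhood of }p\text{ contains the image of an admissible disk.}
\tag{7}
$$

**Proposition 4.** *There are a bounded domain with real analytic boundary and an admissible disk in it such that $\kappa_1\kappa_2<0$ at every point of the limit set.*

*Proof.* Let $G$ be the solid torus of points at distance less than $1$ from a circle of radius $3$. In terms of the meridian angle $\phi$, the principal curvatures of $\partial G$ are

$$
1\qquad\text{and}\qquad\frac{\cos\phi}{3+\cos\phi}\ge-\frac12 .
$$

So $H\ge\frac12$ everywhere. At a point $p$ of the inner equator the curvatures are $1$ and $-\frac12$, so $\kappa_1\kappa_2<0$ near $p$. Apply (7). ∎

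Thus "nonnegatively defined" in [AN, Theorem 1] cannot be taken to mean positive semidefinite. Our Theorem, on the other hand, is sharp in every domain.

**Corollary 5.** *For every domain $G\subset\mathbb R^3$ with $C^2$ boundary,*

$$
\overline{\bigcup_{X\text{ admissible in }G}X(\partial\mathbb D)}
\;=\;\overline{\{p\in\partial G:H(p)>0\}} .
$$

*In particular, $G$ has an admissible disk if and only if $H>0$ somewhere on $\partial G$.*

*Proof.* The inclusion "$\subset$" is part (b) of the Theorem.

The reverse inclusion is contained in the proof of [ADFL, Corollary 1.10]. If $H(p)>0$, that proof provides a bounded $C^2$ domain $G'\subset G$ that agrees with $G$ near $p$ and whose boundary has positive mean curvature. It is obtained by intersecting $G$ with a small ball and smoothing the corners. Apply (7) to $G'$. An admissible disk in $G'$ that lies close enough to $p$ has its limit set in $\partial G$, so it is admissible in $G$. ∎
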